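# The Computational Threshold for MAX CUT in Weighted Random Intersection Graphs and for Discrepancy of Random Set Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be an $m\times n$ matrix of independent Bernoulli($p$) entries, where $m=n^\alpha$ and $\alpha<1$. This matrix defines both a weighted random intersection graph and a random set system. With high probability, the maximum cuts of the graph are exactly the 2-colorings of the set system with discrepancy at most 1. We show that finding them becomes hard when the expected number $mp$ of labels per vertex passes $\Theta(\log n)$, unless the Karmarkar–Karp bound for number balancing can be improved.

Specifically, a maximum cut can be found in polynomial time if $mp\le(1-\varepsilon)\ln(n/m)$. A polynomial time algorithm for any $mp=\omega(\log n)$ would balance $N$ random numbers to within $N^{-\omega(\log N)}$. One for any $mp\ge n^{\varepsilon}$ would approximate lattice problems within polynomial factors in the worst case.

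We then determine what can be achieved at and above the threshold. We give a polynomial time algorithm with discrepancy $O(1+\sqrt{mp/\log n})$, which is constant whenever $mp=O(\log n)$. For $mp=\omega(\log n)$, a second algorithm comes within an additive $(1+\varepsilon)\frac{m^2p(1-p)}{8\ln(n/m)}$ of the maximum cut. Finally, we prove unconditionally that no stable algorithm improves the order of the first bound or the constant of the second.

**Keywords:** Random Intersection Graphs, Maximum Cut, Discrepancy, Average-Case Complexity

## 1 Introduction

Max Cut is a standard test case for whether a problem that is hard in the worst case remains hard on typical inputs.

**Definition 1 (Weighted Max Cut).** Given a graph $G$ on $n$ vertices with edge weights, find a 2-coloring $x\in\{\pm1\}^n$ that maximizes the total weight $\mathrm{Cut}(G,x)$ of the bichromatic edges.

Much is known about the *value* of the optimum in random graphs (see e.g. [7]). Far less is known about the complexity of finding it. We study this question in the weighted version, due to Nikoletseas, Raptopoulos and Spirakis [23], of the random intersection graphs of [19].

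**Definition 2 (Weighted random intersection graph).** Each of $n$ vertices picks each of $m$ labels independently with probability $p$. The choices are recorded in a matrix $R\in\{0,1\}^{m\times n}$. In the random graph $\overline{\mathcal G}_{n,m,p}$, the weight of a pair of vertices is the number of labels they share.

The rows of $R$ also form a set system, in which a coloring $x$ has *discrepancy* $\|Rx\|_\infty$. Following [9, 10, 15, 24], Altschuler and Niles-Weed [2] proved that colorings of discrepancy at most 1 exist with high probability (whp) once $n\ge Cm\log m$. By [23], these colorings are then exactly the maximum cuts. The existence proof is nonconstructive, and [2] conjectures that for $p=1/2$ no efficient algorithm attains constant discrepancy. The authors of [23] state the design of such an algorithm, for general $p$, as an open problem. They also propose their model as a way to find where algorithmic bottlenecks for Max Cut appear. These two questions are our subject.

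If every vertex has at most $t$ labels, then discrepancy $O(\sqrt t)$ can be attained efficiently. This was shown for random set systems in [5], under a mild condition on $t$, and recently for all set systems in [13].

Most evidence of hardness concerns dense Gaussian matrices. Gamarnik, Kızıldağ, Perkins and Xu [11, 12] gave lower bounds for stable algorithms, and also for online algorithms on Bernoulli matrices. For $n=\Theta(m)$, Huang, Sellke and Sun [17] characterized the threshold of Lipschitz algorithms by a variational problem. Kızıldağ and Li [20] found the order of the stable threshold for a matrix analogue. Vafa and Vaikuntanathan [26] derived hardness of Gaussian discrepancy and of number partitioning from worst-case lattice problems. Their reduction needs a discrepancy far smaller than a typical entry, which a 0/1 matrix with an odd row does not allow.

### 1.1 Our Contribution

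Let $m=n^\alpha$ with $\alpha<1$. Our main result, Theorem 6, concerns *all* polynomial time algorithms. It turns an algorithm for Max Cut on $\overline{\mathcal G}_{n,m,p}$, with $C\ln n\le mp\le m^{1/3}$, into one that balances $N$ random numbers to within $N^{-\Omega(mp)}$. The best known bound for that problem is $N^{-\Theta(\log N)}$ and dates from 1982 [18]; see also [14, 26]. Max Cut is easy for $mp\le(1-\varepsilon)\ln(n/m)$ (Theorem 5). Hence its threshold is at $mp=\Theta(\log n)$, unless that bound can be improved.

Under worst-case lattice assumptions, the same reduction gives hardness for $mp\ge n^\varepsilon$, and even on graphs of polylogarithmic degree (Corollary 7). We know of no earlier worst-case to average-case reduction for Max Cut on an unplanted model of this kind.

For constant discrepancy, Theorem 11 gives a polynomial time algorithm whenever $mp=O(\log n)$. For larger $p$ it improves the bound $O(\sqrt{mp})$ by a factor of $\sqrt{\log n}$.

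Finally, let $mp=\omega(\log n)$. Theorem 12 attains, up to a factor $1+\varepsilon$, the root mean square imbalance
$$K=\sqrt{\frac{mp(1-p)}{2\ln(n/m)}}.$$
Theorem 13 shows that no stable algorithm attains $(1-\varepsilon)K$. This lower bound needs only $n/m\to\infty$ and $K\to\infty$, so it also covers the conjecture of [2] for stable algorithms.

## 2 Notation and preliminary results

We write $\|\cdot\|$ for the Euclidean norm and $\mathbf 1$ for the all-ones vector. The map $\mathrm{clip}_M$ truncates each coordinate to $[-M,M]$. For a column $a$ we put $\bar a=a-p\mathbf 1$, and $\bar R$ is the matrix of these centered columns. The letters $c,C$ denote positive constants that may change from line to line. Set
$$\Lambda=\ln\frac nm,\qquad \tau=mp(1-p),\qquad K^2=\frac{\tau}{2\Lambda},\qquad D=\frac m{2\Lambda},$$
so that $K^2m=\tau D$.

As observed in [23], $\mathrm{Cut}(G,x)=\frac14(\|R\mathbf 1\|^2-\|Rx\|^2)$. Call $x$ *perfect* if $\|Rx\|_\infty\le1$. Each entry $(Rx)_\ell$ has the parity of the sum of row $\ell$. So a perfect coloring has $(Rx)_\ell=0$ on every even row, and it is a maximum cut.

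**Theorem 3 ([2]).** *There is an absolute constant $C$ such that, for even $n\ge Cm\ln m$ and any $p=p(n)$, a perfect coloring exists whp as $m\to\infty$.*

In this range, therefore, whp every maximum cut is perfect, and every $x$ satisfies
$$\text{Max-Cut}(G)-\mathrm{Cut}(G,x)=\tfrac14\|Rx\|^2-O(m).\tag{1}$$

Our notion of stability is a form of average sensitivity [27].

**Definition 4.** Let $R'$ be obtained from $R$ by resampling a uniformly random column. A randomized algorithm is *stable* if, given $(R,R')$, its outputs on the two inputs can be coupled so that whp they differ on $o(D)$ vertices. Its running time is not restricted.

For example, let $f$ be an $\mathbb R^n$-valued polynomial of degree $k=o(D)$ in the entries of $R$. Suppose that $\mathbb E\|f\|^2=O(n)$ and that whp $|f_j|\ge1$ for all but $o(D)$ indices $j$. The Efron–Stein decomposition gives $\mathbb E\|f(R)-f(R')\|^2\le\frac{2k}n\mathbb E\|f\|^2$, so $\operatorname{sign}f$ is stable.

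### 2.1 Range of values for $m$ and $p$

Throughout, $n$ is even and $0<p\le1/2$. Unless a statement says otherwise, $m=\lfloor n^\alpha\rfloor$ for a fixed $\alpha\in(0,1)$, and constants may depend on $\alpha$. As in [23], algorithms receive $R$, which only strengthens the hardness results. They also know $p$. We ignore the exponentially small errors caused by computing with polynomially many bits.

## 3 The threshold for exact Max Cut

### 3.1 Few labels per vertex

The easy side is elementary.

**Theorem 5.** *Fix $\varepsilon>0$. If $mp\le(1-\varepsilon)\ln(n/m)$, then whp a perfect coloring can be found in polynomial time.*

*Proof.* Suppose first that $np\le\ln^2n$. The expected number of cycles in the vertex-label incidence graph is at most $\sum_{k\ge2}(mnp^2)^k=o(1)$, so whp this graph is a forest. Traverse each tree from a root. When a label is reached, at most one of its vertices is colored, and the others can be colored to make its imbalance at most 1.

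Now let $np>\ln^2n$, and call a vertex *private* if it has exactly one label. Each label has $np(1-p)^{m-1}=\omega(\ln n)$ private vertices in expectation. By Chernoff bounds, whp every label has $\omega(\ln n)$ private vertices and every vertex has $O(\ln n)$ labels. The Beck–Fiala algorithm [6] attains discrepancy at most twice the maximum column sum. Apply it to the non-private vertices, and correct each label using its private vertices. ∎

### 3.2 Many labels per vertex

**Theorem 6.** *Let $n^\alpha\le m\le n/(C\ln n)$ and $mp\ge C\ln n$, where $C$ is a large constant. Suppose a polynomial time algorithm finds a maximum cut of $\overline{\mathcal G}_{n,m,p}$ with probability bounded away from zero.*

1. *There is a polynomial time algorithm that, given $N=2n^3$ independent uniform numbers $a_j\in[0,1]$, whp finds a nonzero $z\in\{0,\pm1\}^N$ with*
$$\Big|\sum_jz_ja_j\Big|\le N^{-c\min(mp,\;m^{1/3})}.$$
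2. *If $mp\ge n^\varepsilon$ for a fixed $\varepsilon>0$, then the shortest independent vectors problem (SIVP) can be approximated within a polynomial factor, on every lattice, in randomized polynomial time.*

Vafa and Vaikuntanathan [26] show that, for any fixed $\varepsilon>0$, the problem in part 1 cannot be solved in polynomial time with error $2^{-\log^{3+\varepsilon}N}$. Their *subexponential assumption* is that, for fixed $\delta>0$, approximating worst-case lattice problems in dimension $d$ within $2^{d^{1/2-\delta}}$ takes time $2^{\omega(d^{1/2-\delta})}$. We obtain the following.

**Corollary 7.** *Let $n^\alpha\le m\le n/(C\ln n)$. No polynomial time algorithm finds a maximum cut, or a coloring of minimum discrepancy, with probability bounded away from zero in any of these cases:*

- *$mp=\omega(\ln n)$, if error $N^{-\omega(\log N)}$ is not attainable in polynomial time for random number balancing;*
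- *$mp\ge\ln^{2+\varepsilon}n$, under the subexponential assumption;*
- *$mp\ge n^{\varepsilon}$, if SIVP is hard to approximate within polynomial factors.*

Under the last assumption, for $m=\lfloor n^\alpha\rfloor$ and $p=m^{-\theta}$ with fixed $\theta>0$, Max Cut is therefore tractable whp if and only if $\theta\ge1$. Taking $m=n/(C\ln n)$ and $mp=\ln^3n$ in the second case gives hard instances of polylogarithmic degree.

The proof hides each input number in a column, in such a way that the number can be read off linearly. Sparse encodings of dense instances were used for noisy linear equations in [4], and Chinese remaindering is used in [26]. Here the columns must be Bernoulli, and the rows that carry information must have even sums.

A *dial* is a set of $q$ labels identified with $\mathbb Z_q$, where $q$ is an odd prime. The *digit* of $v\in\mathbb Z^m$ on this dial is $\sum_{\ell\in\mathbb Z_q}\ell v_\ell\bmod q$, which is additive in $v$. The dial is *active* for a 0/1 column if the column has both a zero and a one on it. Inactive dials have digit 0. For a Bernoulli column, disjoint dials are active independently, each with probability at least $c\min(1,qp)$.

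**Lemma 8.** *Fix disjoint dials and draw a Bernoulli($p$) column $v$. Any prescribed digits on the active dials are attained by a unique choice of cyclic shifts of $v$ on those dials. If the prescribed digits are independent and uniform given $v$, then the shifted column is Bernoulli($p$).*

*Proof.* A shift by one changes the digit by the number of ones on the dial, which is invertible modulo $q$. So uniform digits give uniform independent shifts. Shifts do nothing on inactive dials, and the Bernoulli law is invariant under shifts. ∎

By an *encoding* we mean an efficient randomized map that uses dials on at most $m/4$ labels and turns a random input into a Bernoulli($p$) column.

**Lemma 9.** *Assume the hypothesis of Theorem 6, and fix an encoding. Given $2n$ independent inputs, the following can be done in polynomial time with probability bounded away from zero. We select $n$ of the inputs, with encodings $v_1,\dots,v_n$, and find $x\in\{\pm1\}^n$ such that $\sum_jx_jv_j$ vanishes on all dials.*

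*Proof.* Draw $e\in\mathbb F_2^m$ uniformly. Whp it has at least $m/4$ zeros, and we place the dials on these labels. Otherwise we place them arbitrarily. Encode the inputs as columns $v_j^0,v_j^1$, for $j\in[n]$. For every value of $e$, these columns are independent and Bernoulli. Hence they are independent of $e$.

The vectors $v_j^0+v_j^1$ span $\mathbb F_2^m$ whp. Indeed, a vector of weight $k\ge1$ is orthogonal to all of them with probability
$$\Big(\frac{1+(1-2p)^{2k}}2\Big)^n\le e^{-cn\min(1,kp)},$$
and $\sum_{k\ge1}m^ke^{-cnkp}+2^me^{-cn}=o(1)$.

By Gaussian elimination, choose $\beta\in\{0,1\}^n$ uniformly among the solutions of $\sum_jv_j^{\beta_j}\equiv e\pmod2$. Given spanning columns, $e$ is uniform, so $\beta$ is uniform too. The matrix $R$ with columns $v_j^{\beta_j}$ is therefore within total variation distance $o(1)$ of a Bernoulli matrix.

Run the Max Cut algorithm on $R$. By Theorem 3, it returns a perfect coloring $x$ with probability bounded away from zero. Whp all rows in the dials are even, and then $Rx$ vanishes on them. ∎

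*Proof of Theorem 6.* **Part 1.** Take consecutive primes $q_1<q_2<\cdots$ above $\sqrt m$ until their sum exceeds $m/8$, and use one dial of each size. By Chebyshev's prime estimates, all of them are at most $\sqrt m\ln m$.

To encode $a\in[0,1)$, draw a Bernoulli column. Let $I$ be its set of active dials and let $Q=\prod_{i\in I}q_i$. By the Chinese remainder theorem, there are unique $y_i\in\mathbb Z_{q_i}$ with
$$\frac{\lfloor Qa\rfloor}Q\equiv\sum_{i\in I}\frac{y_i}{q_i}\pmod1.$$
For uniform $a$, the $y_i$ are independent and uniform. We prescribe them as digits, which gives an encoding by Lemma 8. The map
$$f(v)=\sum_i\mathrm{digit}_i(v)/q_i\bmod 1$$
is additive and does not depend on $I$. It sends the encoding of $a$ to $\lfloor Qa\rfloor/Q$.

Put $s=\min(mp,m^{1/3})$. Then $\mathbb E|I|\ge c\sum_i\min(1,q_ip)\ge cs$. Since $s\ge C\ln n$, a Chernoff bound shows that whp all $N$ encodings have $Q\ge m^{cs}$.

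When Lemma 9 succeeds, $\sum_jx_jf(v_j)=0$. The corresponding signed sum of inputs is then within $nm^{-cs}$ of an integer in $[-n,n]$. Apply the lemma to $n^2$ disjoint groups of inputs. Whp more than $2n+1$ of the runs succeed, so two of them give the same integer. The difference of these two signed sums is the required combination.

**Part 2.** We use the following theorem of Ajtai [1] and of Micciancio and Regev [22]. Let $N$ and $q$ be polynomially bounded in $d$, with $q\ge(dN)^C$ for a suitable absolute constant $C$. Suppose that for uniform $a_1,\dots,a_N\in\mathbb Z_q^d$ one can efficiently find, with probability bounded away from zero, a nonzero $z\in\{0,\pm1\}^N$ with $\sum_jz_ja_j=0$. Then SIVP in dimension $d$ has an efficient polynomial factor approximation.

Let $N=2n$ and $d=\lfloor n^\gamma\rfloor$, where $\gamma=\min(\varepsilon,\alpha)/2$. Let $q$ be a product of $k$ distinct primes in $[m^{1/3},2m^{1/3}]$, with the constant $k$ so large that $q\ge(dN)^C$. Then $\mathbb Z_q^d$ is a product of $kd$ groups of prime order. Give each factor its own dials of that order, covering between $m/(8kd)$ and $m/(4kd)$ labels.

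A column has no active dial for a given factor with probability at most $\exp(-c\min(mp,m^{2/3})/d)\le e^{-n^c}$. In that case we leave the column unshifted. Otherwise we prescribe its digits uniformly at random, subject to the digits of each factor summing to the corresponding component of the input. Uniform inputs give uniform digits. Lemmas 8 and 9 now produce the required relation. ∎

## 4 Algorithmic results (randomized algorithms)

By Theorem 5 we may assume $mp\ge1$. Both algorithms start from a fixed coloring $x^0$ with $\sum_jx^0_j=0$ and flip a few vertices whose columns are atypical. A logarithmic gain from revising an initial signing is also obtained in [20], for Gaussian inputs and by convex programming. We select the vertices by rejection sampling.

A *batch* is a set of $n_1=\lfloor n/\ln^2n\rfloor$ vertices of the same color in $x^0$. We use $o(\ln n)$ disjoint batches, fixed in advance. Condition on the columns outside the batches and on the row sums of each batch. This determines $Rx^0$.

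We examine the columns of a batch in order, and never more than half of them. Given the past, the next column has law $\mu=\bigotimes_\ell\mathrm{Ber}(p_\ell)$, where $p_\ell$ is the fraction of ones in row $\ell$ among the unexamined columns of the batch. By Chernoff and union bounds, whp at all times
$$|p_\ell-p|\le\sqrt{p/n}\,\ln^2n\quad\text{for all }\ell.\tag{2}$$
In the analysis, we stop the process if (2) fails.

For $h\in[-1,1]^m$, put
$$\nu_h=\bigotimes_\ell\mathrm{Ber}\big(p(1+h_\ell)\big),\qquad\chi(h)=\frac{p\|h\|^2}{1-p}.$$
For $\lambda\in(0,1)$, an *$(h,\lambda)$-trial* examines the next column $a$ and flips its vertex with probability $\min(1,\lambda\nu_h(a)/\mu(a))$. It thus yields the column $a$ with probability $\min(\mu(a),\lambda\nu_h(a))$.

An *ideal* trial yields $a$ with probability $\lambda\nu_h(a)$. We couple the two trials so that they agree, except that the ideal one may yield a column when the real one does not. We call such a column *lost*. A loss has probability at most $\lambda\zeta$, where $\zeta=\nu_h\{a:\lambda\nu_h(a)>\mu(a)\}$.

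**Lemma 10.** *For fixed $\theta>0$ there is $A=A(\theta)$ such that $\zeta\le\lambda^\theta e^{A(\chi(h)+1)}$. If $\|h\|_\infty=o(1)$, one may take $A=\theta(1+\theta)/2+o(1)$.*

*Proof.* By Markov's inequality, $\zeta\le\lambda^\theta\,\mathbb E_\mu(\nu_h/\mu)^{1+\theta}$. The ratio $\nu_h/\mu$ is a product of independent factors $1+X_\ell$ with $\mathbb EX_\ell=0$. By (2), $|X_\ell|\le|h_\ell|+o(1)$ and
$$\sum_\ell\mathbb EX_\ell^2=\sum_\ell\frac{(p+ph_\ell-p_\ell)^2}{p_\ell(1-p_\ell)}\le(1+o(1))(\chi(h)+1).$$
Taylor's theorem gives $\mathbb E(1+X_\ell)^{1+\theta}\le1+A\,\mathbb EX_\ell^2$, with $A$ as stated. ∎

### 4.1 The Steering Algorithm

The first algorithm makes each label perform its own random walk, which drifts to zero and is then trapped. The trapped walk is started in its stationary law, an idea used for online balancing in [21, 3].

For a large constant $C$, let
$$w=\Big\lceil C\big(1+\sqrt{mp/\ln n}\big)\Big\rceil,\qquad T=\big\lceil w\sqrt{n/p}\,\ln^2n\big\rceil,\qquad\lambda=(m/n)^{1/4}.$$
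On $\{1,\dots,w-1\}$, define $g(i)=\tan(\pi/w)\cot(\pi i/w)\in[-1,1]$ and the probability distribution $\varpi(i)\propto\sin^2(\pi i/w)(1-p^2g(i)^2)$.

> **Algorithm 1: Steering**
>
> **Input:** $R$ and an integer vector $y$, by default $y=Rx^0$.
>
> Fix one batch of each color, and repeat the following $T$ times.
>
> 1. When a label $\ell$ first has $|y_\ell|\le1$, declare it *captured* and draw $i_\ell\sim\varpi$. From then on, $i_\ell$ moves by $\pm1$ whenever $y_\ell$ moves by $\pm2$.
> 2. Set $g_\ell=g(i_\ell)$ if $\ell$ is captured, and $g_\ell=-\operatorname{sign}(y_\ell)/w$ otherwise. Set $h^\pm_\ell=\pm g_\ell(1-p)/(1\pm pg_\ell)$.
> 3. Run $(h^+,\lambda)$-trials in the batch of color $-1$ until one yields a column $a$. Run $(h^-,\lambda)$-trials in the other batch until one yields a column $a'$.
> 4. Replace $y$ by $y+2(a-a')$.

**Theorem 11.** *For every $p\le1/2$, a coloring of discrepancy $O(1+\sqrt{mp/\ln n})$ can be found in polynomial time whp.*

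*Proof.* We prove slightly more. Suppose that the initial $y$ depends only on $Rx^0$ and on independent randomness, and that $\|y\|_\infty\le\sqrt{np}\ln n$. This holds whp for $y=Rx^0$. We show that whp the final $y$ has $\|y\|_\infty\le2w$.

Consider first the process with ideal trials. Given the initial $y$, the labels evolve independently. Since $p(1+h_\ell^\pm)=p(1\pm g_\ell)/(1\pm pg_\ell)$, the entry $y_\ell$ moves by $\pm2$ with probabilities
$$\frac{p(1-p)(1\pm g_\ell)}{1-p^2g_\ell^2}.$$

Before capture, $y_\ell$ drifts toward zero by at least $p/w$ per step, with variance $O(p)$. The total drift in $T$ steps is at least $\sqrt{np}\ln^2n$, and $w=o(\sqrt{np})$. By Bernstein's inequality, whp every label reaches $|y_\ell|\le1$.

After capture, we use the identity
$$1\pm g(i)=\frac{\sin(\pi(i\pm1)/w)}{\cos(\pi/w)\sin(\pi i/w)}.$$
It shows that $i_\ell$ never leaves $\{1,\dots,w-1\}$, so $|y_\ell|\le2w$. It also shows that $\varpi$ satisfies detailed balance. Moreover $\mathbb E_\varpi g^2\le\frac43\tan^2(\pi/w)$. Hence $\mathbb Eg_\ell^2=O(w^{-2})$ for every label at every step.

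Let $A=A(\theta)$ be given by Lemma 10 for $\theta=13/(1-\alpha)$, so that $\lambda^\theta\le n^{-3}$. At each step, $\chi(h^\pm)\le\sum_\ell2pg_\ell^2$. This is a sum of independent variables in $[0,1]$, with mean $O(C^{-2}\ln n)$. For large $C$, Chernoff's bound shows that it exceeds $(\ln n)/A$ with probability at most $n^{-2}$. Whp this happens at none of the $T\le n$ steps. As long as it does not happen, each trial has loss probability $O(n^{-2})$.

Finally, the expected number of ideal trials is $2T/\lambda=O(n(m/n)^{1/4}\ln^2n)=o(n_1)$. So whp the batches suffice, and the real and ideal processes coincide. ∎

### 4.2 The Tilted Flip Algorithm

Now let $K\to\infty$. Fix $\varepsilon\in(0,1)$ and a constant $C_0$ with $2w+1\le C_0K$. Put $\rho=(1+\varepsilon)K$, $s=\min(\Lambda,K^2)$ and $n_2=\lfloor n_1/2\rfloor$. The noise in the first step below serves only to make the algorithm stable, as in the Gaussian mechanism of differential privacy [8].

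> **Algorithm 2: Tilted Flip**
>
> 1. Draw $\xi\sim N(0,s^2K^2I_m)$. Run Algorithm 1 with $y$ the nearest integer vector to $Rx^0+\xi$. Set $r=s+C_0$.
> 2. While $r>1+\varepsilon$, perform the following *round*, where $x$ is the current coloring.
>    - Set $Y=\bar Rx/\rho$, $\;h=\frac{1-p}\rho\,\mathrm{clip}_{\sqrt K}(Y/r)$ and $b=\frac{(r-1)\rho^2}{4p(1-p)}$.
>    - For each $\sigma=\pm1$, run $n_2$ trials with parameters $(\sigma h,b/n_2)$ in a new batch of color $\sigma$.
>    - Replace $r$ by $\sqrt{2r-1}$.
> 3. Flip the vertices of a new batch of the majority color, in order, until $\sum_jx_j=0$.

**Theorem 12.** *If $mp=\omega(\ln n)$, then Algorithm 2 runs in polynomial time, and whp its output satisfies $\|Rx\|\le(1+\varepsilon)^3K\sqrt m$. If $mp\ge\ln^2n$, the algorithm is stable.*

Up to small errors, a round replaces $Y$ by $Y/r$ plus noise of variance $2(r-1)$ per coordinate. The mean square of $Y$ thus drops from $r^2$ to $2r-1$. The full proof is in Appendix A.

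## 5 A matching lower bound for stable algorithms

**Theorem 13.** *Let $m$, $n$ and $p\le1/2$ be arbitrary, subject to $n/m\to\infty$ and $K\to\infty$. For every fixed $\varepsilon>0$, the output of every stable algorithm satisfies whp*
$$\|Rx\|\ge(1-\varepsilon)K\sqrt m,\qquad\text{and hence}\qquad\|Rx\|_\infty\ge(1-\varepsilon)K.$$

The proof is in Appendix B. The constant arises as follows. Flipping a vertex with column $a$ adds about $4\tau$ to $\|\bar Rx\|^2$ and removes at most $4|\langle\bar a,\bar Rx\rangle|$. Except on $O(D)$ vertices, this inner product is at most about $\sqrt{2\Lambda p(1-p)}\,\|\bar Rx\|$. This is less than $\tau$ exactly when $\|\bar Rx\|<K\sqrt m$. Below that level, too few vertices can move to compensate for resampled columns.

Together with (1), Theorems 12 and 13 give the following.

**Corollary 14.** *Let $m=\lfloor n^\alpha\rfloor$ and $mp=\omega(\ln n)$, and fix $\varepsilon>0$. Whp a polynomial time algorithm achieves*
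$$\text{Max-Cut}(G)-\mathrm{Cut}(G,x)\le(1+\varepsilon)\frac{m^2p(1-p)}{8\ln(n/m)},$$
*and this algorithm is stable if $mp\ge\ln^2n$. With $1-\varepsilon$ in place of $1+\varepsilon$, every stable algorithm fails whp.*

## 6 Discussion and some open problems

For $m=n^\alpha$ with $\alpha<1$, both exact Max Cut and constant discrepancy meet a barrier at $mp=\Theta(\log n)$. The evidence for the two barriers differs. For exact Max Cut it is conditional, but it applies to all polynomial time algorithms. For discrepancy 2 or more it is unconditional, but it applies only to stable algorithms, because Lemma 9 needs exact cancellation. In particular, we do not prove the conjecture of [2] in full. We expect the following.

**Conjecture 15.** *For $m=\lfloor n^\alpha\rfloor$ and $mp=\omega(\ln n)$, the conclusion of Theorem 13 holds for every polynomial time algorithm.*

We also leave open the constant in the threshold $\Theta(\log n)$, and whether the bound of Theorem 11 can be attained by a stable algorithm. It would be interesting to extend Theorem 6 to the unweighted model or to $m=n$.

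## Appendix A. Proof of Theorem 12

For $Y\in\mathbb R^m$, write $|Y|_m=\|Y\|/\sqrt m$. Let $r_i$ and $Y_i$ be the values after $i$ rounds. The number of rounds is $k=O(\ln\ln r_0)$, where $r_0=O(\min(\Lambda,K^2))$. In every round, $\varepsilon D/4\le b=O(m)$, so $\lambda=b/n_2=e^{-(1+o(1))\Lambda}$. Also $\|h\|_\infty\le K^{-1/2}$.

By the proof of Theorem 11, whp step 1 ends with $\|Rx+\xi\|_\infty\le C_0K$ and $\sum_jx_j=0$. Hence whp $|Y_0|_m\le r_0$.

We stop the process if step 1 fails, if (2) fails, or if some $|Y_i|_m$ exceeds $(1+\varepsilon/4)r_i$. We also stop it if the number of ideal columns from some batch is not $b(1\pm n^{-c})$, which whp does not happen. Expectations below are taken on the event that the process has not stopped.

Before stopping, $\chi(h)\le2\Lambda/(1+\varepsilon)$. Lemma 10 with $\theta=\varepsilon/2$ therefore gives $\zeta\le n^{-c}$.

**A bound for rare columns.** If $\chi(h)\le2\Lambda$, then under $\nu_h$ we have $\mathbb E\langle\bar a,v\rangle^2\le Cp\Lambda$ for every unit vector $v$, and $\mathbb E\|\bar a\|^4\le C\tau^2$.

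Suppose that each trial of a round contributes either nothing or a vector $\pm2\bar a/\rho$ to a sum $S$. Suppose that, given the past, it contributes with probability at most $\lambda q$, where $q\le2$. Suppose also that each particular $a$ has probability at most $\lambda(\nu_h(a)+\nu_{h'}(a))$, where $\chi(h),\chi(h')\le2\Lambda$.

By Cauchy–Schwarz, the contributed vector $\pm\bar a$ has conditional mean of norm at most $C\lambda\sqrt{qp\Lambda}$, and conditional second moment at most $C\lambda\sqrt q\,\tau$. Splitting $S$ into its predictable and martingale parts gives
$$\mathbb E|S|_m^2\le\frac{C(b^2qp\Lambda+b\sqrt q\,\tau)}{K^2m}\le C\Lambda^2\sqrt q.\tag{3}$$

**Accuracy.** An ideal column from either batch changes $\bar Rx$ by $-2ph$ on average. Applying (3) to the lost columns, we get that whp in every round
$$Y_{i+1}=f_i(Y_i)+N_i+e_i,\qquad f_i(y)=y-(r_i-1)\,\mathrm{clip}_{\sqrt K}(y/r_i),\qquad|e_i|_m\le n^{-c}.$$
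Here $N_i$ is the centered contribution of the ideal columns. Given the past and the numbers of these columns, its coordinates are independent. They have variance $2(r_i-1)(1+O(K^{-1/2}+n^{-c}))$. By Bernstein's inequality, their $L^{16}$ norm is $O(r_{i+1})$.

Compare $Y_i$ with the linear process defined by $Z_0=Y_0$ and $Z_{i+1}=Z_i/r_i+N_i$. Recall that $r_{i+1}^2=1+2(r_i-1)$. By Chebyshev's inequality, whp for all $i$,
$$\frac{|Z_{i+1}|_m^2}{r_{i+1}^2}\le\max\Big(\frac{|Z_i|_m^2}{r_i^2},\,1+O(K^{-1/2})\Big)+n^{-c}.$$
Hence $|Z_i|_m\le(1+o(1))r_i$.

By Minkowski's inequality and induction, each coordinate of $Z_i$ has $L^{16}$ norm at most $C(i+1)r_i$. The function $f_i$ is 1-Lipschitz, and $|f_i(z)-z/r_i|\le|z|\,\mathbb 1\{|z|>r_i\sqrt K\}$. So in round $i$, the distance $|Y_i-Z_i|_m$ grows by at most $|e_i|_m$ plus a term of expectation
$$O(k^8r_iK^{-7/2})=O(k^8K^{-3/2}).$$
Summing over the rounds, whp $\max_i|Y_i-Z_i|_m=o(1)$. Thus whp the process never stops, and $|Y_k|_m\le1+\varepsilon+o(1)$.

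Whp each batch in step 2 has $b\pm mn^{-c}$ flips, so step 3 flips $O(kmn^{-c})=o(D)$ vertices. By Doob's maximal inequality, their centered columns sum to a vector of norm $o(\sqrt{\tau D})=o(K\sqrt m)$ whp. At the end $Rx=\bar Rx$, which proves the stated bound.

**Stability.** Let $mp\ge\ln^2n$, so that $s\ge\Lambda/4$. Whp the resampled column lies outside all batches, and $\|Rx^0-R'x^0\|=O(\sqrt\tau)=o(sK)$. We can therefore couple the noise vectors so that whp $Rx^0+\xi=R'x^0+\xi'$. Let all other random choices be shared, with one uniform variable deciding each trial. Step 1 then makes the same flips in both runs, and $|Y_0-Y_0'|_m=O(D^{-1/2})$.

In round $i$, a trial has different outcomes in the two runs with probability at most $\lambda\|\nu_h-\nu_{h'}\|_1$. By Pinsker's inequality,
$$\|\nu_h-\nu_{h'}\|_1\le C\sqrt p\,\|h-h'\|\le C\sqrt\Lambda\,|Y_i-Y_i'|_m.$$
Let $\delta_i$ be the expectation of $\min(1,|Y_i-Y_i'|_m)$ on the event that the coupling succeeded and neither run has stopped. By (3) and Jensen's inequality, $\delta_{i+1}\le\Lambda^2\delta_i^{1/4}$. Hence $\delta_i\le\Lambda^3\delta_0^{4^{-i}}$.

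Since $\delta_0\le n^{-c}$ and $4^k\le(\ln\Lambda)^{O(1)}$, every $\delta_i$ is $o(\Lambda^{-10})$. The expected number of disagreements in step 2 is therefore $O(km\sqrt\Lambda\max_i\delta_i)=o(D)$. Step 3 adds $o(D)$ more. ∎

## Appendix B. Proof of Theorem 13

Fix $\varepsilon\in(0,1/10)$. Suppose that, along a subsequence, a stable algorithm achieves $\|Rx\|\le(1-6\varepsilon)K\sqrt m$ with probability bounded away from zero. Note that $D\to\infty$ and $D\ln\Lambda=o(m)$. In this appendix, $C$ depends only on $\varepsilon$.

Two ideas are borrowed. Following a stable algorithm by a descent is inspired by [25]. Keeping a reversible chain successful at every step follows [16].

### B.1 Properties of the matrix

We work with a Bernoulli($p$) matrix $R$ with $N\le 2n$ columns, called the *pool*. Instances consist of $n$ of its columns. Let $H=\Pi R/\sqrt\tau$, where $\Pi$ is the orthogonal projection onto $\mathbf 1^\perp$, and let $H_j$ be the $j$-th column of $H$. A successful output satisfies $\|Hx\|\le(1-6\varepsilon)\sqrt D$.

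For fixed $w\in\mathbb R^m$ and $z\in\{0,\pm1\}^N$, the quantity $\langle Hz,w\rangle=\langle\bar Rz,\Pi w\rangle/\sqrt\tau$ is a sum of independent centered terms. They satisfy
$$\text{total variance}\le\|z\|_1\|w\|^2/m,\qquad|\text{each term}|\le2\|w\|_\infty/\sqrt\tau.\tag{4}$$

In a sparse matrix, a few rows can dominate the Euclidean norm, so we truncate. Define a norm and its dual by
$$[w]=\max\big(\|w\|,\sqrt{m/K}\,\|w\|_\infty\big),\qquad\|y\|_*=\max_{[w]\le1}\langle y,w\rangle.$$
Then $\|y\|_1/\sqrt m\le\|y\|_*\le\|y\|$. Put
$$M=K^{1/4}\sqrt{D/m},\qquad\psi=\mathrm{clip}_M,\qquad\Phi(y)=\sum_\ell2\int_0^{y_\ell}\psi.$$
The function $\Phi$ is convex, and $\|\psi(y)\|^2\le\Phi(y)\le\|y\|^2$. If $\Phi(y)\le D$, then $\|y\|_1\le2\sqrt{mD}$. Since $\psi$ is nondecreasing and 1-Lipschitz,
$$\|\psi(y)-\psi(y')\|^2\le\langle\psi(y)-\psi(y'),y-y'\rangle.\tag{5}$$
As $\sqrt{m/K}\,M=o(\sqrt D)$, this implies
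$$[\psi(y)-\psi(y')]\le\|y-y'\|_*+o(\sqrt D).\tag{6}$$

**Lemma 16.** *With probability at least $1-e^{-m}$, every $z\in\mathbb R^N$ satisfies*
$$\|Hz\|_*\le(1+\varepsilon)\frac{\|z\|_1}{\sqrt D}+C\sqrt{\|z\|_1\|z\|_\infty}+o(\sqrt D)\|z\|_\infty.$$

*Proof.* The vector $z/\|z\|_\infty$ is a convex combination of vectors in $\{0,\pm1\}^N$ with $s=\lceil\|z\|_1/\|z\|_\infty\rceil$ nonzero entries. So it suffices to treat these vectors. Their number is at most $(2eN/s)^s\le e^{(1+o(1))s\Lambda+D}$.

Take an $\varepsilon/3$-net of the unit ball of $[\cdot]$, in that norm, with $e^{Cm}$ points. Put $E=(1+o(1))s\Lambda+Cm$. By (4), Bernstein's inequality and a union bound, with probability $1-e^{-m}$ all $s$, all such $z$ and all net points $w$ satisfy
$$\langle Hz,w\rangle\le\sqrt{2sE/m}+2E\sqrt{K/(m\tau)}\le(1+o(1))\frac s{\sqrt D}+C\sqrt s+o(\sqrt D).$$
Passing from the net to the ball costs a factor $(1-\varepsilon/3)^{-1}$. ∎

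On this event, if $[w]\le(1-5\varepsilon)\sqrt D$, then
$$\#\{j:|\langle H_j,w\rangle|>1-2\varepsilon\}\le CD.\tag{7}$$
Indeed, the number $s$ of these columns satisfies $(1-2\varepsilon)s\le(1-4\varepsilon)s+C\sqrt{sD}+o(D)$.

From now on $b=\lceil\beta D\rceil$, where $\beta=\beta(\varepsilon)>0$ is a sufficiently small constant.

**Lemma 17.** *Fix a set $W$ of $O(D)$ columns. With probability $1-e^{-\Omega(m)}$, both of the following hold.*

1. *If $\Phi(y)\le D$, $\|z\|_\infty\le2$ and $\|z\|_1\le3b$, then $\|\psi(y)-\psi(y-Hz)\|^2\ge\|z\|^2-\varepsilon b$.*
2. *If $z\in[-2,2]^W$ and $\|z\|^2\ge D$, then $\|Hz\|_1\ge c_0\sqrt m\,\|z\|$, where $c_0>0$ is an absolute constant.*

*Proof.* First fix $z$ with $\|z\|_\infty\le2$ and $\|z\|^2=\Omega(D)$. The variables $X_\ell=\sqrt{m/\tau}\,(\bar Rz)_\ell/\|z\|$ are independent, with mean 0 and variance 1. Each is a sum of independent terms of size $O(1/K)$, so $\mathbb EX_\ell^4\le4$. Hence $\mathbb E\min(X_\ell^2,A^2)\ge1-4/A^2$.

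Apply Hoeffding's inequality to these minima. Apply Bernstein's inequality to the average of the $X_\ell$, which is what $\Pi$ subtracts. It follows that for every $\delta>0$ there are $A$ and $c_\delta>0$, depending only on $\delta$, such that with probability $1-e^{-c_\delta m}$,
$$\sum_\ell\min\big((Hz)_\ell^2,\;A^2\|z\|^2/m\big)\ge(1-\delta)\|z\|^2.\tag{8}$$

For part 1, round $z$ toward zero to a vector $z'$ whose entries are multiples of $\delta$. It has at most $3b/\delta$ nonzero entries. So there are at most $e^{(3+o(1))b\Lambda/\delta}$ possibilities for $z'$, which is at most $e^{c_\delta m/2}$ when $\beta$ is small. Thus we may assume (8) for every such $z'$ with $\|z'\|^2\ge\delta b$.

Only $o(m)$ rows have $|y_\ell|>M/2$, and $A\|z'\|/\sqrt m=o(M)$. Whether or not $\|z'\|^2\ge\delta b$, we therefore have
$$\|\psi(y)-\psi(y-Hz')\|\ge\|z'\|-C\sqrt{\delta b}.$$
Also $\|z-z'\|\le\sqrt{3\delta b}$. If $\beta\le\delta$, Lemma 16 gives $\|H(z-z')\|_*\le C\sqrt{\delta b}$. By (6), the displayed inequality then holds for $z$, with a larger $C$. Since $\|z\|^2\le6b$, part 1 follows by choosing first $\delta$ and then $\beta$ small enough.

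For part 2, round $z$ toward zero to multiples of $\Lambda^{-1/2}$. There are $e^{O(D\ln\Lambda)}=e^{o(m)}$ possible results $z'$. For each of them, (8) with $\delta=1/4$ gives $\|Hz'\|_1\ge\frac3{4A}\sqrt m\,\|z'\|$. Finally, $\|z-z'\|=o(\sqrt D)$, and $\|H(z-z')\|_*=o(\sqrt D)$ by Lemma 16. ∎

The next lemma is where the constant in $K$ matters. It says that the vertices worth flipping stay essentially within a small set, even after arbitrary changes inside that set.

**Lemma 18.** *For every constant $C'$ there is $C_1=C_1(\varepsilon,C')$ with the following property. Fix a set $W$ of $O(D)$ columns. With probability $1-e^{-\Omega(m)}$, for every set $S_0$ of at most $C'D$ columns and every $y$ with $\|y\|_1\le3\sqrt{mD}$, there is a set $U\supseteq W\cup S_0$ with $|U\setminus W|\le C_1D$ such that*
$$\sum_{j\in S}|\langle H_j,w\rangle|\le(1-\varepsilon)b$$
*whenever $S$ is a set of $b$ columns outside $U$, $w=\psi(y+Hz)$ for some $z\in[-2,2]^U$, and $\|w\|\le(1-4\varepsilon)\sqrt D$.*

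We stress that $C_1$ does not depend on the constant in $|W|=O(D)$.

*Proof.* Start with $U_0=W\cup S_0$. As long as the conclusion fails for $U_{i-1}$, with witnesses $z_i,w_i,S_i$, put $U_i=U_{i-1}\cup S_i$. Suppose that this continues for $k$ steps, where $k$ is a constant.

Round $y$ toward zero to multiples of $\delta\sqrt{D/m}$, and round each $z_i$ toward zero to multiples of $\Lambda^{-1/2}$. Let $\tilde w_i$ be the resulting vectors. By (6) and Lemma 16, $[w_i-\tilde w_i]\le2\delta\sqrt D$. For small $\delta=\delta(\varepsilon)$, Lemma 16 then gives signs $\sigma_j$ such that, for all $i\le k$,
$$\|\tilde w_i\|\le(1-3\varepsilon)\sqrt D\quad\text{and}\quad\sum_{j\in S_i}\sigma_j\langle H_j,\tilde w_i\rangle\ge(1-2\varepsilon)b.\tag{9}$$

We count the possible data. There are $e^{C_2m}$ choices for $S_0$ and the rounded $y$, where $C_2=C_2(\varepsilon,C')$. There are $e^{(1+o(1))kb\Lambda}$ choices for the sets $S_i$ and their signs. Given these, there are $e^{o(m)}$ choices for the rounded $z_i$.

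Fix the data. Then $\tilde w_i$ and the first $i-1$ events in (9) depend only on the columns in $U_{i-1}$, which are independent of those in $S_i$. Suppose the norm bound in (9) holds. By (4), the $i$-th sum then has conditional variance at most $(1-3\varepsilon)^2b/(2\Lambda)$, and its terms are bounded by $2M/\sqrt\tau=o(1/\Lambda)$. By Bernstein's inequality, the $i$-th event has conditional probability at most
$$\exp\Big(-(1-o(1))\Big(\frac{1-2\varepsilon}{1-3\varepsilon}\Big)^2b\Lambda\Big)\le e^{-(1+2\varepsilon)b\Lambda}.$$
Since $b\Lambda\ge\beta m/2$, the union bound is at most $\exp(C_2m-k\varepsilon\beta m/2+o(m))$. This is at most $e^{-m}$ for a suitable $k=k(\varepsilon,C')$. So the construction ends within $k$ steps. ∎

### B.2 Making the output almost stationary

Consider an instance with column set $I$ and a fractional coloring $u\in[-1,1]^I$. We extend $u$ by zero to the rest of the pool. Define
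$$F(u)=\Phi(Hu)+\sum_{j\in I}(1-u_j^2),\qquad g_j(u)=\tfrac12\partial_jF(u)=\langle H_j,\psi(Hu)\rangle-u_j\quad(j\in I).$$
Put $P(u)=\mathrm{clip}_1(u-g(u))$, $d(u)=P(u)-u$ and $\mathrm{gap}(u)=-\langle g(u),d(u)\rangle$.

Since $P(u)$ is the projection of $u-g$ onto the cube, $\langle g+d,z+d\rangle\le0$ whenever $u-z\in[-1,1]^I$. Taking $z=0$ gives $\|d\|^2\le\mathrm{gap}(u)$. Hence every such $z$ satisfies
$$\langle g(u),z\rangle\le\mathrm{gap}(u)+\|z\|\sqrt{\mathrm{gap}(u)}.\tag{10}$$

Call $u$ *low* if $F(u)\le(1-5\varepsilon)^2D$. Assume the event of Lemma 16. For low $u$, by (7), the set
$$S(u)=\{j\in I:\ |\langle H_j,\psi(Hu)\rangle|>1-2\varepsilon\ \text{ or }\ |u_j|<1-\varepsilon\}$$
has at most $CD$ elements. For $j\in I\setminus S(u)$ we have
$$P_j(u)=\operatorname{sign}u_j\qquad\text{and}\qquad-g_jd_j\ge\varepsilon(1-|u_j|).\tag{11}$$
In particular $\|d(u)\|_1\le CD$, so $\|Hd(u)\|_*\le C\sqrt D$.

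For a small constant $\theta>0$, let $\mathcal T(u)=u+\theta d(u)$. This map has two properties.

*Descent.* By the convexity of $\Phi$ and (6), every low $u$ satisfies
$$F(\mathcal Tu)\le F(u)-2\theta\,\mathrm{gap}(u)+C\theta^2D.\tag{12}$$

*Continuity.* Let $u,u'$ be low points of instances that differ in one column, with $\|u-u'\|_1=o(D)$. Then $\|\mathcal Tu-\mathcal Tu'\|_1=o(D)$. To see this, consider a shared column $j$. Outside $S(u)\cup S(u')$, (11) gives $|P_j(u)-P_j(u')|\le2|u_j-u_j'|$. Inside that set, there is an additional term $|\langle H_j,\psi(Hu)-\psi(Hu')\rangle|$. By Lemma 16 and (6), these terms sum to at most $C\sqrt D\,[\psi(Hu)-\psi(Hu')]=o(D)$.

Now let $x,x'$ be the coupled outputs on $R,R'$, viewed in a pool of $n+1$ columns. Averaging the coupling with its reversal, we may assume that the pair $((R,x),(R',x'))$ is exchangeable. With probability bounded away from zero, Lemma 16 applies, $x$ is successful and $\|x-x'\|_1=o(D)$. By convexity and (6), both $F(x)$ and $F(x')$ are then at most $(1-6\varepsilon)^2D+o(D)$.

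Apply $k=\lceil\theta^{-3/2}\rceil$ steps of $\mathcal T$ to each. By (12), for small $\theta$ all iterates are low, and the average gap along each trajectory is at most $\sqrt\theta D$. So for some common index $i<k$, both gaps are at most $\eta D$, where $\eta=3\sqrt\theta$. Since $k$ is constant, one deterministic index $i$ works with probability bounded away from zero. Put $u(R,x)=\mathcal T^ix$.

Call a pair of states $(R,x),(R',x')$ *good* if their two points $u$ are low, have gap at most $\eta D$, and are within $\ell_1$ distance $b/2$ as vectors indexed by vertices. We have shown that the coupled pair is good with probability at least some constant $q>0$. We fix $\theta$ so small that
$$\eta D\le\varepsilon b\qquad\text{and}\qquad\eta D+\sqrt{6\eta Db}<\varepsilon b.\tag{13}$$

### B.3 A long path, and why it cannot exist

The coupling defines a stationary reversible Markov chain on states $(R,x)$. A step resamples a uniformly random column and then draws the new output from the coupling. Let $\mathcal P$ be the transition operator restricted to good pairs. It is self-adjoint, and $\langle1,\mathcal P1\rangle\ge q$.

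Let $T=2\lceil BD\rceil$, where $B$ is a large constant chosen last. Since $T$ is even, Jensen's inequality for the spectral measure shows that $T$ consecutive steps are all good with probability
$$\langle1,\mathcal P^T1\rangle\ge q^T=e^{-o(m)}.$$

Let the pool consist of the $n$ initial columns and the $T$ fresh ones. Let $W$ be the set of all columns ever held by a resampled vertex. Then $|W|\le2T$, and $W$ is independent of the entries of the pool. Fewer than $T/2$ distinct vertices are resampled with probability at most $2^T(T/n)^{T/2}=e^{-\Omega(m)}$.

Hence there is an outcome in which all steps are good, at least $T/2$ distinct vertices are resampled, and the conclusions of Lemmas 16–18 hold. Fix such an outcome. It gives low points $u_0,\dots,u_T$ in the pool, each with gap at most $\eta D$, such that $\|u_{t+1}-u_t\|_1\le b/2+2\le b$.

Let $\bar u$ equal $u_0$ on $W\cup S(u_0)$ and $\operatorname{sign}u_0$ elsewhere. All terms $-g_jd_j$ of the gap are nonnegative, so (11) and (13) give $\|\bar u-u_0\|_1\le b$. By Lemma 16, for small $\beta$ we get $\|H\bar u\|_1\le3\sqrt{mD}$. Let $U$ be given by Lemma 18 for $S_0=S(u_0)$ and $y=H\bar u$. Let $z_t$ be the restriction of $u_t-\bar u$ to the columns outside $U$. These columns belong to every instance along the path.

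**Claim.** $\|z_t\|_1<2b$ for all $t$.

Suppose not, and take the first $t$ for which this fails. Write $u=u_t$ and $z=z_t$, so that $2b\le\|z\|_1\le3b$. Put $w=\psi(Hu)$ and $w^\circ=\psi(H(u-z))$.

By (6) and Lemma 16, $\|w^\circ\|\le\|w\|+C\sqrt b\le(1-4\varepsilon)\sqrt D$. Also, $u-z-\bar u$ lies in $[-2,2]^U$. The vector $(b|z_j|/\|z\|_1)_j$ has entries in $[0,1]$ and sum $b$, so it is an average of indicators of $b$-element sets outside $U$. Lemma 18 therefore gives
$$|\langle w^\circ,Hz\rangle|\le(1-\varepsilon)\|z\|_1.$$

Outside $U$ we have $\bar u_j=\pm1$, and $z_j$ has the opposite sign or is zero. Hence $\langle u,z\rangle=\|z\|^2-\|z\|_1$. By (5) and part 1 of Lemma 17, $\langle w-w^\circ,Hz\rangle\ge\|z\|^2-\varepsilon b$. Altogether,
$$\langle g(u),z\rangle=\langle w^\circ,Hz\rangle+\langle w-w^\circ,Hz\rangle+\|z\|_1-\|z\|^2\ \ge\ \varepsilon\|z\|_1-\varepsilon b\ \ge\ \varepsilon b.$$
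Since $\|z\|^2\le6b$, this contradicts (10) and (13). The claim follows.

Finally, write $u_T-u_0=v+v'$, where $v$ is supported on $W$ and $v'$ outside $W$. By the claim, $\|v'\|_1\le2C_1D+4b$. Both endpoints of the path are low, so Lemma 16 yields
$$\|Hv\|_1\le\|Hu_T\|_1+\|Hu_0\|_1+\sqrt m\,\|Hv'\|_*\le C_3\sqrt{mD},$$
where $C_3$ does not depend on $B$.

On the other hand, the last instance contains at least $T/2$ fresh columns, on which $u_0$ vanishes. Since $u_T$ is low, $\|v\|^2\ge T/2-D\ge(B-1)D$. Part 2 of Lemma 17 gives
$$\|Hv\|_1\ge c_0\sqrt{(B-1)mD}.$$
For large $B$, the two bounds contradict each other. This proves Theorem 13. ∎
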